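\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\newcommand{\A}{\mathbf A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Btr}{B_{\mathrm{tr}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Strong approximation for partial compactifications of tori]
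{Strong Approximation with \'Etale Brauer--Manin Obstruction for Partial Compactifications of Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cao and Xu proved strong approximation with Brauer--Manin obstruction off infinity for smooth toric varieties. We extend their theorem to a large class of smooth varieties containing an open torus whose action does not extend. The dimension is arbitrary, the fundamental group may be infinite, and in general the \'etale Brauer--Manin obstruction is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Strong approximation fails for varieties with non-trivial geometric fundamental group, and Colliot-Th\'el\`ene and Xu \cite{CTX} began to measure this failure by the Brauer group. Harari \cite{Ha08} settled the case of tori. Cao and Xu \cite{CX} then proved that every smooth toric variety satisfies strong approximation with Brauer--Manin obstruction off the archimedean places. Their proof uses the action of the torus on the whole variety. This action is lost as soon as one blows up a non-invariant subvariety of the boundary, which is how cluster varieties and many other log Calabi--Yau varieties arise (see \cite{GHK}). Here we extend the theorem to varieties which merely contain a torus.

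Throughout, $k$ is a number field, $\Gamma_k=\Gal(\bar k/k)$, and $S$ is a finite set of places containing the set $\infty_k$ of archimedean places. We write $k_v$, $O_v$, $\A_k$ and $\A_k^S$ for the completions, their rings of integers, the adeles and the adeles without $S$-components. For $B\subseteq \Br(X)$, the set of adelic points orthogonal to $B$ is $X(\A_k)^B$. The \'etale Brauer--Manin set is
$$X(\A_k)^{\text{\rm\'et},\Br}=\bigcap_{f:Y\to X}\ \bigcup_{\alpha\in H^1(k,F)} f^\alpha\bigl(Y^\alpha(\A_k)^{\Br(Y^\alpha)}\bigr),$$
where $f$ runs over the torsors under finite $k$-groups $F$ and $f^\alpha$ is the twist by $\alpha$.

For a torus $T$, we write $T^*$ and $T_*$ for the geometric characters and cocharacters, and $T(O_v)$ for the maximal compact subgroup of $T(k_v)$. The group $T(O_{k,S})$ of rational points lying in $T(O_v)$ for all $v\notin S$ is finitely generated of rank $\sum_{v\in S}\rank_{k_v}T-\rank_kT$. It is Zariski dense if and only if $R(O_{k,S})$ is infinite for every $k$-simple subtorus $R$.

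\begin{definition} A variety $X$ over $k$ satisfies strong approximation with Brauer--Manin obstruction (resp.\ \'etale Brauer--Manin obstruction) off $S$ if the closure of $X(k)$ in $X(\A_k^S)$ contains the projection of $X(\A_k)^{\Br(X)}$ (resp.\ of $X(\A_k)^{\text{\rm\'et},\Br}$).
\end{definition}

\begin{definition} A partial compactification $(T\hookrightarrow X)$ of a torus $T$ is an open immersion into a smooth, integral and separated scheme of finite type over $k$. Its boundary divisors are the irreducible components of $X_{\bar k}\setminus T_{\bar k}$.
\end{definition}

These components have codimension one because $T$ is affine. Each boundary divisor $D$ defines a non-zero cocharacter $n_D\in T_*$ by $\langle\chi,n_D\rangle=\ord_D(\chi)$. If $s$ is a local equation of $D$, then the rational map
$$u:X_{\bar k}\dashrightarrow T_{\bar k},\qquad u(t)=n_D(s(t))^{-1}\,t$$
is defined at the generic point of $D$. Let $C_D$ be the closure of $n_D(\Gm)\,u(D)$ in $T_{\bar k}$. It does not depend on $s$, and $C_D=T_{\bar k}$ when $X$ is toric. Let $c$ be the least positive integer such that every $C_D$ has codimension at most $c$. Thus $c\leq\max(1,\dim X-1)$.

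Let $T_0$ be the subtorus generated by all $n_D$, and put $T_X=T/T_0$. Then $T_X^*=\bar k[X]^\times/\bar k^\times$, and the quotient map extends to a morphism $\phi:X\to T_X$, the generalized Albanese map of $X$.

\begin{definition}\label{acc} Let $R_0$ be the torus generated by those $k$-simple subtori $R\subseteq T_0$ for which
\begin{equation}\label{rank}\rank R(O_{k,S})>\dim R\cdot(\min(c,\dim R)-1).\end{equation}
For $l\geq1$, let $R_l$ be generated by $R_{l-1}$ and all $n_D$ such that $C_D$ dominates $T/R_{l-1}$. A boundary divisor $D$ is called $S$-accessible if $C_D$ dominates $T/R_{l-1}$ for some $l\geq 1$. The least such $l$ is the level of $D$.
\end{definition}

An $S$-accessible divisor dominates $T_X$. The converse holds if $R_0=T_0$, for instance if $T$ is split and $\#S\geq2$. Our main result is the following.

\begin{thm}\label{main} Let $(T\hookrightarrow X)$ be a partial compactification whose boundary divisors are $S$-accessible. Let $H\subseteq T$ be a subtorus, possibly trivial, whose action extends to $X$.

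1) If $T_*$ is generated by $H_*$ and the $n_D$, then $X$ satisfies strong approximation with Brauer--Manin obstruction off $S$.

2) If $\phi$ is smooth and the $S$-integral points of $T_X/\phi(H)$ are Zariski dense, then $X$ satisfies strong approximation with \'etale Brauer--Manin obstruction off $S$.
\end{thm}

The theorem of Cao and Xu is the case $H=T$ of 1), where all the hypotheses are automatic. At the other extreme, $H=1$ gives the following.

\begin{cor}\label{cor} Let $(T\hookrightarrow X)$ be a partial compactification such that $\phi$ is smooth with geometrically connected fibres; this holds for example if $\bar k[X]^\times=\bar k^\times$. Suppose that $\#S\geq2$, and that $T$ is split either over $k$ or over $k_v$ for at least $c$ places $v\in S$. Then $X$ satisfies strong approximation with \'etale Brauer--Manin obstruction off $S$.
\end{cor}

For $S=\infty_k$, this covers split tori over every number field other than $\Q$ and the imaginary quadratic fields. It covers all tori if $k$ has at least $\max(2,\dim X-1)$ complex places.

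One might hope that the conclusion holds for every partial compactification of a torus with enough units. This is false over every number field (Example \ref{nonsmooth}). The condition $\#S\geq2$ and the word ``\'etale'' cannot be removed from the corollary either (Examples \ref{nounits} and \ref{etale}). We leave two questions open: whether boundary divisors that do not dominate $T_X$ can be allowed when $\phi$ is smooth, and what the best form of (\ref{rank}) is for non-split tori with $c\geq2$.

The theorem of \cite{CX} has been improved before in two ways. For toric varieties with $\bar k[X]^\times=\bar k^\times$, Wei \cite{Wei} works off a single place and allows the removal of a subset of codimension two. When $H^0(X,\mathcal O_X)=k$, Santens \cite{Sant} and Wei, Xu and Zhu \cite{WXZ} work off the empty set. In another direction, Cao and Xu \cite{CX2} and Cao \cite{Cao} replace the torus by a connected linear group or a homogeneous space. These results all need a group acting with a dense orbit, and they neither contain Theorem \ref{main} nor follow from it. Without such an action, Harpaz \cite{Hz} studied integral points on certain log K3 surfaces, and on one of them he constructed a Zariski dense set from primes and units.

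The formal lemma and the specialization of Brauer classes used below are due to Harari \cite{Ha94}. Auxiliary primes with prescribed power residue symbols go back to Scholz and Reichardt. Section 3 relies on two familiar ideas: cancellation in bilinear sums of such symbols (see \cite{FIMR}), and Linnik's device of applying a large sieve inequality to products of primes.

The paper is arranged as follows.

In Section 2, we describe the $p$-adic points near a boundary divisor (Lemma \ref{near}) and the relevant Brauer classes (Lemmas \ref{symbol} and \ref{finite}). We then pass to a finite \'etale cover on which the torus is a product (Proposition \ref{cover}), and study the fibres over one factor (Proposition \ref{fibre}).

In Section 3, we construct finite families of primes which have prescribed mutual power residue symbols and which generate one another's local unit groups up to torsion (Proposition \ref{primes}).

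In Section 4, we build integral points from high powers of these primes (Proposition \ref{key}) and deduce Theorem \ref{main}.

In Section 5, we give the three examples mentioned above.

\section{Structure of partial compactifications of tori}

Let $D$ be a boundary divisor of level $l$, with $s$ and $u$ as above. Choose a smooth dense open subset $D^\circ\subseteq D$ which meets no other boundary divisor, and along which $s$ is an equation of $D$ and $u$ is regular. For $d\in D^\circ(\bar k)$, let $W_d\subseteq\Lie(T_{\bar k})$ be the image of the differential at $(1,d)$ of
$$\Gm\times D^\circ\to T_{\bar k},\qquad (a,z)\mapsto n_D(a)u(z)u(d)^{-1}.$$
By generic smoothness and $\Gm$-equivariance, we can shrink $D^\circ$ so that, for all $d\in D^\circ(\bar k)$,
\begin{equation}\label{W}\operatorname{codim}W_d\leq c\qquad\text{and}\qquad W_d+\Lie(R_{l-1})=\Lie(T).\end{equation}

\begin{lem}\label{near} Let $v$ be a place with $k_v=\Q_p$, and suppose that $D$, $s$ and $d$ are defined over a number field $L$ with $k\subseteq L\subset k_v$. Let $\mathcal U$ be a neighbourhood of $d$ in $X(k_v)$, and let $\mathcal G$ be a compact subgroup of $T(k_v)$ with $\Lie(\mathcal G)+W_d=\Lie(T)$ over $k_v$. Then there is a neighbourhood $\mathcal N$ of $u(d)$ in $T(k_v)$ such that
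$$n_D(a)\,\mathcal N\subseteq\mathcal G\cdot(\mathcal U\cap T(k_v))$$
for all $a\in k_v^\times$ of sufficiently large valuation.
\end{lem}

\begin{proof} Take analytic coordinates $(s,z)$ on $X(k_v)$ centred at $d$. The map
$$(a,\gamma,\rho,z)\mapsto\bigl(a,\ \gamma\, n_D(\rho)\,u(a\rho,z)\bigr),\qquad a\in k_v,\ \gamma\in\mathcal G,\ \rho\in k_v^\times,$$
is a submersion at $(0,1,1,0)$. So for $a$ near $0$ and $\tau$ near $u(d)$, we can write $\tau=\gamma n_D(\rho)u(a\rho,z)$, where the point with coordinates $(a\rho,z)$ lies in $\mathcal U$. For $a\neq0$ this point is the element $n_D(a\rho)u(a\rho,z)=\gamma^{-1}n_D(a)\tau$ of $T(k_v)$.
\end{proof}

To check the hypothesis of Lemma \ref{near}, we use the $p$-adic linear subgroup theorem of Waldschmidt \cite{Wa} in the following form (see Theorem 2 in \cite{Roy}). Let $\mathcal L\subset\mathbb C_p$ be the $\Q$-space of $p$-adic logarithms of algebraic numbers. Let $V\subset\mathbb C_p^m$ be a hyperplane with $V\cap\Q^m=0$ which contains a subspace defined over $\bar\Q$ of codimension $c'$ in $\mathbb C_p^m$. Then
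\begin{equation}\label{LST}\dim_\Q(V\cap\mathcal L^m)\leq m(c'-1).\end{equation}

\begin{lem}\label{units} Let $v\notin S$ be a place with $k_v=\Q_p$. Let $W\subseteq\Lie(T_{k_v})$ be a subspace of codimension at most $c$ which is defined over a number field. Then $\Lie(R_0)$ lies in the span of $W$ and $\log T(O_{k,S})$.
\end{lem}

\begin{proof} Otherwise some hyperplane $V$ contains $W$ and $\log T(O_{k,S})$, but does not contain $\Lie(R)$ for some $k$-simple $R$ satisfying (\ref{rank}). Extend scalars to $\mathbb C_p$. Let $R'\subsetneq R_{\bar k}$ be the subtorus with cocharacter group $V\cap R_*$, and write $R_{\bar k}/R'\cong\Gm^m$. The image $V'$ of $V\cap\Lie(R)$ in $\mathbb C_p^m$ is a hyperplane with $V'\cap\Q^m=0$. It contains the image of $W\cap\Lie(R)$, which has codimension at most $\min(c,\dim R)$.

If $\gamma\in R(O_{k,S})$ and $\log\gamma\in\Lie(R')$, then a power of $\gamma$ lies in $R'$. The Zariski closure of $\gamma^\Z$ is then a proper $k$-subgroup of $R$, so it is finite. Hence $\dim_\Q(V'\cap\mathcal L^m)\geq\rank R(O_{k,S})$, and (\ref{LST}) contradicts (\ref{rank}).
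\end{proof}

We turn to Brauer groups. Let $\Br_e(T)\cong H^2(k,T^*)$ be the group of classes which vanish over $\bar k$ and at $1$. Its pairing with $T(k_v)$ is the cup product. By global duality (see Theorem 2 in \cite{Ha08} and \S8 in \cite{San}), $\Br_e(T)$ maps with finite kernel onto the group of continuous characters of finite order of $T(\A_k)/T(k)$. For an open subgroup $K\subseteq T(\A_k)$, let $B_K\subseteq\Br_e(T)$ be its orthogonal. Since $T(k)K$ has finite index in $T(\A_k)$,
\begin{equation}\label{dual} B_K\ \text{is finite}\qquad\text{and}\qquad T(\A_k)^{B_K}=T(k)K.\end{equation}
We call $K$ \emph{standard} if $K=\prod_vK_v$, where $K_v$ is the identity component of $T(k_v)$ for $v\in\infty_k$ and is compact for finite $v$. Then $K_v=T(O_v)$ for almost all $v$.

Let $Q$ be a torus split by a finite Galois extension $L/k$ with group $G$. Put $N=Q_*$. Let $\mu$ be the group of roots of unity in $L$, and put $w=\#\mu$. For a prime $\mathfrak p\nmid w$ of $L$, the $w$-th power residue symbol induces a surjection
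$$[\ \cdot\ ]_{\mathfrak p}:\ Q(O_{\mathfrak p})=N\otimes O_{\mathfrak p}^\times\to N\otimes\mu,$$
whose kernel is the group of $w$-th powers.

\begin{lem}\label{symbol} There is an isomorphism $\Br(Q_{\bar k})^{\Gamma_k}\cong\Hom((\wedge^2N\otimes\mu)_G,\Q/\Z)$ with the following property. If $b\in\Br(Q)$ has image $\beta_b$, then for almost all $\mathfrak p$,
$$\inv_{\mathfrak p}b(n(a)\tau)-\inv_{\mathfrak p}b(n(a)\tau')=\beta_b\bigl(n\wedge[\tau/\tau']_{\mathfrak p}\bigr)$$
for all $n\in N$, all $\tau,\tau'\in Q(O_{\mathfrak p})$ and all uniformizers $a$ of $L_{\mathfrak p}$.
\end{lem}

\begin{proof} Since $\Pic(Q_{\bar k})=0$, the $m$-torsion of $\Br(Q_{\bar k})$ is the Galois module
$$H^2(Q_{\bar k},\mu_m)=\Hom(\wedge^2N\otimes\mu_m,\Z/m).$$
Hence the $\Gamma_L$-invariants of $\Br(Q_{\bar k})$ form the group $\Hom(\wedge^2N\otimes\mu,\Z/w)$. Taking $G$-invariants gives the isomorphism.

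The $\Gamma_L$-invariants are spanned by the symbol algebras $(\chi,\chi')_w$ with $\chi,\chi'\in Q^*$. So over $L$ the class $b$ is a sum of such symbols, a constant, and classes $(\chi,\alpha)$ with $\alpha\in H^1(L,\Q/\Z)$. The last two kinds contribute nothing to the difference at primes where the $\alpha$ are unramified. By the formula for the tame Hilbert symbol, the contribution of $(\chi,\chi')_w$ is given, up to a universal sign, by the power residue symbol of
$$\chi'(\tau/\tau')^{\langle\chi,n\rangle}\,\chi(\tau/\tau')^{-\langle\chi',n\rangle}.$$
This is the value of $\chi\wedge\chi'$ on $n\wedge[\tau/\tau']_{\mathfrak p}$. We absorb the sign into the isomorphism.
\end{proof}

Over a number field the map $\Br(Q)\to\Br(Q_{\bar k})^{\Gamma_k}$ is surjective, by Theorem 1.1 of Demeio \cite{De}. We can therefore fix a finite subgroup $\Btr\subseteq\Br(Q)$ which maps onto $\Br(Q_{\bar k})^{\Gamma_k}$.

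The following class of varieties is the one to which we shall reduce.

\begin{definition}\label{product} Let $(T\hookrightarrow X)$ and $H$ be as in the first two sentences of Theorem \ref{main}. We say that $X$ is of product type if $T=T_1\times T_2$ and the following hold.

a) The lattice $T_{1*}$ is generated by $H_*$ and the $n_D$.

b) The morphism $\phi_2:X\to T_2$ extending the projection is smooth, and $T_2(O_{k,S})$ is Zariski dense in $T_2$.

c) Put $Q=T_1/H$. Let $F_D$ be the smallest extension of $\bar k(D)$ which kills the residues along $D$ of all classes pulled back from $\Br(Q_{\bar k})^{\Gamma_k}$. Let $E_D$ be the algebraic closure of $\bar k(T_2)$ in $F_D$, and let $E/\bar k(T_2)$ be the Galois closure of the compositum of the $E_D$. Then $E$ contains no non-trivial extension of $\bar k(T_2)$ unramified over $T_{2,\bar k}$.
\end{definition}

Condition c) makes sense because each $D$ dominates $T_2$. In the situation of Theorem \ref{main} 1), $X$ is of product type with $T_2=1$.

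\begin{prop}\label{cover} In the situation of Theorem \ref{main} 2), there is a torsor $Y\to X$ under a finite $k$-group such that every twist $Y^\alpha$ with $Y^\alpha(\A_k)^{\Br(Y^\alpha)}\neq\emptyset$ is of product type.
\end{prop}

\begin{proof} Let $T_1$ be the torus with cocharacter lattice $H_*+\sum_D\Z n_D$. It contains $H$ and maps isogenously onto $HT_0$. Choose a subtorus $T_2\subseteq T$ which maps isogenously onto $T/HT_0=T_X/\phi(H)$. Then $T_2(O_{k,S})$ is Zariski dense. For $m\geq1$, let $Y_m$ be the normalization of $X$ in the isogeny
$$T_1\times T_2\to T,\qquad(t_1,t_2)\mapsto t_1t_2^m.$$

Since $n_D$ lifts to $T_1$, near the generic point of $D$ this cover is the pull-back of the isogeny by $u$. So it is unramified along $D$. By purity of the branch locus, $Y_m\to X$ is a torsor under the kernel of the isogeny. The action of $H$ lifts to the normalization. If $D'$ is a boundary divisor of $Y_m$ above $D$, then $n_{D'}=n_D\in T_{1*}$ and $C_{D'}$ maps onto $C_D$. Hence the tori $R_l$ of $Y_m$ map isogenously onto those of $X$, every $D'$ is $S$-accessible, and a) holds. The composite of $\phi_2:Y_m\to T_2$ with the isogeny $T_2\to T_X/\phi(H)$, $t\mapsto t^m$, is smooth. So b) holds.

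Let $E$ be the field attached to $Y_1$. Let $F_m/\bar k(T_2)$ be the extension given by the $m$-th power map, so that $F_\infty=\bigcup F_m$ is the maximal extension unramified over $T_{2,\bar k}$. Choose $m$ with $E\cap F_\infty\subseteq F_m$. Then $EF_m\cap F_\infty=F_m$. For a boundary divisor $D'$ of $Y_m$ above a boundary divisor $D$ of $Y_1$, we have $F_{D'}=F_DF_m$. Since $F_D/E_D$ is regular, $E_{D'}=E_DF_m$. The field attached to $Y_m$ thus lies in $EF_m$, and $Y=Y_m$ satisfies c).

A twist $Y^\alpha$ carries an action of $H$ and contains a torsor under $T_1\times T_2$ as a dense open subset. If $Y^\alpha(\A_k)^{\Br(Y^\alpha)}\neq\emptyset$, this torsor has a rational point, because the Brauer--Manin obstruction on a smooth compactification is the only obstruction to its Hasse principle (Corollaire 8.7 in \cite{San}). Taking this point as origin makes $Y^\alpha$ a partial compactification of $T_1\times T_2$. Over $\bar k$ it differs from $Y$ by a translation of the torus. A translation preserves the $n_D$, translates the $C_D$ and acts trivially on $\Br(Q_{\bar k})$. So $Y^\alpha$ is of product type.
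\end{proof}

For the rest of this section $X$ is of product type. We regard $\Br(T_1)$ as a subgroup of $\Br(T)$, and we use the same symbol for $\Btr\subseteq\Br(Q)$ and its image in $\Br(T_1)$. Let $L/k$ be a finite Galois extension which splits $T$ and over which all $D$ are defined. Put
$$f_D:\Res_{L/k}\Gm\to T_1,\qquad f_D(a)=N_{L/k}(n_D(a))=\prod_{\sigma\in G}(\sigma n_D)(\sigma a).$$
By a), the homomorphism
\begin{equation}\label{onto} H\times\prod_D\Res_{L/k}\Gm\to T_1\end{equation}
is surjective on cocharacters, so its kernel is a torus. It is therefore open on $k_v$-points for all $v$, and by Lang's theorem it is surjective on $O_v$-points for almost all $v$.

\begin{lem}\label{finite} Let $K^H$ be an open subgroup of $H(\A_k)$. Only finitely many elements of $\Br_e(T_1)\cap\Br(X)$ are orthogonal to $K^H$.
\end{lem}

\begin{proof} Over $L$, such an element $b$ can be written as $\sum_i(\chi_i,\alpha_i)$ with $\chi_i\in T_1^*$ and $\alpha_i\in H^1(L,\Q/\Z)$. Its residue along $D$ is the image of $\sum_i\langle\chi_i,n_D\rangle\alpha_i$. As $D$ is geometrically integral, this sum is zero. Thus $n_D^*b=0$ over $L$. By the projection formula, $b$ is orthogonal to $f_D(\A_L^\times)$. The group $K^H\prod_Df_D(\A_L^\times)$ is open in $T_1(\A_k)$ by (\ref{onto}), so (\ref{dual}) applies.
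\end{proof}

We need the following Hilbert irreducibility theorem of Corvaja, which rests on work of Ferretti and Zannier (Theorem 1.6 in \cite{Co}; see also Theorem 4.6 in \cite{FJ}). Let $R$ be a torus over a number field $k'$, and let $\Gamma\subseteq R(k')$ be a finitely generated Zariski dense subgroup. Let $V_i\to R$ be finitely many finite, surjective and ramified morphisms with $V_i$ normal and integral. Then the elements of $\Gamma$ which lift to no $V_i(k')$ are Zariski dense.

\begin{prop}\label{fibre} There is a dense open subset $T_2^\circ\subseteq T_2$ with the following properties.

1) For $z\in T_2^\circ(k)$, the fibre $X_z=\phi_2^{-1}(z)$ is a partial compactification of $T_1$ which satisfies the hypotheses of Theorem \ref{main} 1) with the same $H$.

2) Let $B\subseteq\Btr+\Br_e(T_1)$ be finite, let $z_0\in T_2(k)$, and let $\Gamma_2\subseteq T_2(O_{k,S})$ have finite index. Then there is $z\in z_0\Gamma_2\cap T_2^\circ(k)$ with $B\cap\Br(X_z)\subseteq\Br(X)$.
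\end{prop}

\begin{proof} 1) Shrink each $D^\circ$ so that it is smooth over $T_2$. For general $z$, each $D_z$ is non-empty and of pure codimension one in the smooth scheme $X_z$, and $D_z^\circ$ is dense in $D_z$. So $T_1$ is dense in $X_z$, and the boundary divisors of $X_z$ are the components $D'$ of the $D_z$.

The function $s$ restricts to a local equation of $D'$, so $n_{D'}=n_D$. The subspace attached to $d\in D'\cap D^\circ$ is $W_d\cap\Lie(T_1)$. Since $R_{l-1}\subseteq T_1$, it follows from (\ref{W}) that $C_{D'}$ has codimension at most $c$ and dominates $T_1/R_{l-1}$, where $l$ is the level of $D$. By induction, the tori $R_l$ of $X_z$ contain those of $X$. Hence $D'$ is $S$-accessible.

2) Let $b\in B\setminus\Br(X)$. Then $b$ has a non-zero residue along some component of $X\setminus T$. This residue is given by a connected cyclic \'etale cover $Z_b'\to Z_b$ of degree greater than one. Here $Z_b$ is a dense open subset of that component, which we take to be smooth over $T_2$ and disjoint from the other components.

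Let $V_b$ be the normalization of $T_2$ in the algebraic closure of $k(T_2)$ in $k(Z_b')$. The generic fibre of $Z_b'\to V_b$ is geometrically integral. So if $z$ is general and $(V_b)_z$ is connected, then $(Z_b')_z$ is connected. Since $X_z$ meets $Z_b$ transversally, the cover $(Z'_b)_z\to(Z_b)_z$ gives a residue of $b$ on $X_z$, and then $b\notin\Br(X_z)$.

Over $\bar k$ the class $b$ comes from $\Br(Q_{\bar k})^{\Gamma_k}$. Hence $k(Z_b')$ embeds in some $F_D$, and $k(V_b)$ embeds in $E$. Choose a number field $k'$ and a normal, geometrically integral Galois cover $V\to T_{2,k'}$ with $\bar k(V)=E$ which dominates all the $V_b$. By c), the quotients of $V$ by proper subgroups of the Galois group are ramified over $T_{2,k'}$. By Corvaja's theorem, applied after translation by $z_0$, a Zariski dense set of $z\in z_0\Gamma_2$ lifts to no $k'$-point of these quotients. For such $z$ outside the branch locus, $V_z$ is connected, and hence so is every $(V_b)_z$.
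\end{proof}

\section{Primes with prescribed power residue symbols}

For a finite Galois extension $L/k$ we keep the notation $G$, $\mu$, $w$, and we put $g=[L:\Q]$.

\begin{lem}\label{field} Every finite extension of $k$ lies in a finite Galois extension $L/k$ with the following properties. The integer $w$ is divisible by $6$ and by all primes ramified in $L/\Q$. For every prime $\ell$, the norm maps $(O_L\otimes\Z_\ell)^\times$ onto $\Z_\ell^\times\cap(1+w\Z_\ell)$.
\end{lem}

\begin{proof} Start from a Galois extension $L_0/k$, and let $m$ be the product of the primes dividing $6\operatorname{disc}(L_0)$. At a prime above $\ell$, the norms of local units form the image of inertia under the $\ell$-adic cyclotomic character, by local class field theory. Choose $a\geq2$ such that this image contains $1+\ell^a\Z_\ell$ for all primes of $L_0$ above any $\ell\mid m$. For $L=L_0(\mu_{m^a})$ the image is exactly $1+\ell^a\Z_\ell$. The primes $\ell\nmid m$ are unramified in $L$, so the norm is surjective there. It follows that $w=m^a$, and $L$ has the required properties.
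\end{proof}

From now on $L$ is as in Lemma \ref{field}. In particular it is totally imaginary. Put $\epsilon=1/(20g)$.

\begin{lem}\label{sieve} Let $\mathcal P\subset O_L$ be a set of elements which generate distinct prime ideals and whose conjugates all have absolute value at most $Cx^{1/g}$. Let $|a_\pi|\leq1$ for $\pi\in\mathcal P$. Then for all but $O_{L,C}(x^{1/2})$ primes $p\leq x$,
$$\Bigl|\sum_{\pi\in\mathcal P}a_\pi\chi(\pi)\Bigr|\leq x^{1-\epsilon}$$
for every non-trivial character $\chi$ of $(O_L/p^2)^\times$, extended by zero.
\end{lem}

\begin{proof} For each $p\leq x$, choose a non-trivial $\chi_p$ for which the sum is largest. Put $h=5g$ and expand
$$\Bigl(\sum_\pi a_\pi\chi_p(\pi)\Bigr)^h=\sum_{\alpha}b_\alpha\chi_p(\alpha).$$
Here $\alpha$ runs over a box in $O_L\cong\Z^g$ of side $\asymp x^5$, which has $\asymp x^h$ points. The $b_\alpha$ do not depend on $p$, and $|b_\alpha|\leq h!$ by unique factorization of ideals.

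For $p\neq p'$, the function $\chi_p\bar\chi_{p'}$ has mean zero and period at most $x^4$, so its sum over the box is $O(x^{h-1})$. The Gram matrix of the $\chi_p$ on the box thus has absolute row sums $O(x^h)$. Therefore
$$\sum_{p\leq x}\Bigl|\sum_\pi a_\pi\chi_p(\pi)\Bigr|^{2h}\ll x^h\sum_\alpha|b_\alpha|^2\ll x^{2h}.$$
The lemma follows because $2h\epsilon=1/2$.
\end{proof}

Let $\mathcal D$ be a finite set and put $r=40g(g+2)+2$. Fix a total order on $I=\mathcal D\times\{1,\dots,r\}$, and write $I_D=\{D\}\times\{1,\dots,r\}$.

Let $M$ be a positive multiple of $w$. Let $\Pi$ be the set of $\pi\in O_L$ whose norm to $\Q$ is a prime $p\nmid M$. The place $v$ of $k$ below such a $\pi$ splits completely in $L$, and $k_v=L_\pi=\Q_p$. For $\pi_i\in\Pi$ we denote this prime and this place by $p_i$ and $v_i$. The $w$-th power residue symbol is written $\leg{\cdot}{\pi}$.

\begin{prop}\label{primes} For $D\in\mathcal D$, let $y_D\in\widehat O_L^\times$ have component $1$ at the primes dividing $w$. Suppose that $\Pi$ is coloured with finitely many colours. Then one can assign a colour to each $i\in I$ so that the following holds. For every family $\lambda_{ij}(\sigma)\in\mu$, indexed by $i<j$ and $\sigma\in G$, there are $\pi_i\in\Pi$ of the assigned colours such that

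1) $\prod_{i\in I_D}\pi_i\equiv y_D\bmod M$ for all $D$;

2) the integers $q_i=p_i(p_i-1)/w$ are pairwise coprime and prime to $M$;

3) for all $i$ and $D$, the elements $\pi_j^M$ with $j\in I_D\setminus\{i\}$ topologically generate the group of $w$-th powers in $(O_L\otimes_{O_k}O_{v_i})^\times$;

4) $\leg{\sigma\pi_j}{\pi_i}=\lambda_{ij}(\sigma)$ for all $i<j$ and $\sigma\in G$.
\end{prop}

\begin{proof} First choose $\xi_i\in\widehat O_L^\times$ such that $\prod_{i\in I_D}\xi_i=y_D$ and $(N\xi_i-1)/w\in\widehat\Z^\times$. This can be done at each prime $\ell$ separately, by Lemma \ref{field}. If $\ell\mid w$, take $r/2$ pairs $\xi,\xi^{-1}$ with $N\xi=1+w$. If $\ell\nmid w$, then $\ell\geq5$, so there is $\xi$ with $N\xi\not\equiv1,Ny_D\bmod\ell$. Take the pair $\xi,y_D\xi^{-1}$ and $r/2-1$ pairs $\xi,\xi^{-1}$.

Let $z\geq M$ be an integer to be fixed later, and put $\mathfrak f=M\prod_{\ell\leq z}\ell$. Consider the prime ideals whose norm is a prime in $(x/2,x]$ and which have a generator congruent to $\xi_i$ modulo $\mathfrak f$. By the unit theorem, each has such a generator with all conjugates $O(x^{1/g})$. Let $\mathcal P_i$ consist of one such generator for each ideal. By the prime ideal theorem for ray classes, $\#\mathcal P_i\asymp x/\log x$.

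Choose the $\pi_i\in\mathcal P_i$ uniformly and independently at random, and let $x\to\infty$ with $z$ fixed. Put $\nu=\#I$. Property 1) always holds, and every prime factor of $q_i$ exceeds $z$. With probability $1-o(1)$ the $p_i$ are distinct.

\emph{Property 2).} No $p_i$ divides $(p_j-1)/w$, since the latter is less than $x/2$. For a fixed prime $\ell>z$, the extension $L(\mu_\ell)/L$ has degree $\ell-1$ and is totally ramified above $\ell$. So it is linearly disjoint from the ray class field modulo $\mathfrak f$, and the probability that $\ell\mid p_i-1$ tends to $1/(\ell-1)$. This probability is $O_z(1/\ell)$ for $\ell\leq x^{1/2}$ by the Brun--Titchmarsh inequality, and it is trivially $O_z((\log x)/\ell)$ for larger $\ell$. By dominated convergence, 2) fails with probability at most
$$\binom\nu2\sum_{\ell>z}(\ell-1)^{-2}+o(1)\leq\nu^2/z+o(1).$$

\emph{Property 3).} The group $A=(O_L\otimes O_{v_i})^\times$ is a product of at most $g$ copies of $\Z_{p_i}^\times$. Its subgroup of $w$-th powers is the product of its Sylow subgroups at the primes dividing $q_i$. So if the $p_j$ are distinct and 3) fails for $(i,D)$, then some character $\chi$ of $A$ of prime order $\ell\in(z,x]$ is trivial on all $\pi_j$ with $j\in I_D\setminus\{i\}$. There are at most $\ell^g$ characters of order $\ell$, and each defines a non-trivial character modulo $p_i^2$.

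With probability $1-o(1)$, the prime $p_i$ is not exceptional in Lemma \ref{sieve} for any of the sets $\mathcal P_j$ with coefficients $1$. Fix such a $\pi_i$. Summing over the powers of $\chi$ shows that $\chi(\pi_j)=1$ has probability at most
$$1/\ell+O_z(x^{-\epsilon}\log x)\leq2\ell^{-\epsilon/2}.$$
Since $(r-1)\epsilon/2\geq g+2$, property 3) fails with probability at most
$$\nu^2\sum_{\ell>z}\ell^g(2\ell^{-\epsilon/2})^{r-1}+o(1)\leq2^r\nu^2/z+o(1).$$

\emph{Property 4).} Let $\kappa$ be the number of colours, and let $\mathcal P_i'$ be a largest colour class in $\mathcal P_i$. We claim that on $\prod_i\mathcal P_i'$ the family of symbols in 4) becomes equidistributed as $x\to\infty$. Take a non-trivial character of the group of all families $\lambda$. It is non-trivial on the block indexed by some pair $i<j$. If we fix the variables other than $\pi_i$ and $\pi_j$, it takes the form
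$$a'(\pi_i)\,a(\pi_j)\prod_{\sigma\in G}\psi_\sigma\Bigl(\leg{\sigma\pi_j}{\pi_i}\Bigr),\qquad|a|,|a'|\leq1,$$
where the characters $\psi_\sigma$ of $\mu$ are not all trivial. As a function of $\pi_j$, the product is a character modulo $p_i$. It is non-trivial because the ideals $(\sigma^{-1}\pi_i)$ are distinct. By Lemma \ref{sieve}, the average over $\pi_i$ and $\pi_j$ is $o(1)$, uniformly in the other variables. This proves the claim.

Thus, for every $\lambda$, the probability that all $\pi_i$ lie in $\mathcal P_i'$ and that 4) holds is at least $\kappa^{-\nu}w^{-g\nu^2}-o(1)$. The main term does not depend on $z$. Choose $z$ with $(1+2^r)\nu^2/z<\kappa^{-\nu}w^{-g\nu^2}$, and then one sufficiently large $x$. Assign to $i$ the colour of $\mathcal P_i'$.
\end{proof}

The next lemma determines how much can be achieved by varying $\lambda$. Let $N$ be a $G$-lattice which is generated as a group by elements $n_D$ for $D\in\mathcal D$. Put $n_i=n_D$ for $i\in I_D$. Define
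$$\bigoplus_{i<j}\bigoplus_{\sigma\in G}\mu\ \xrightarrow{\ \Phi\ }\ \bigoplus_{i\in I}(N/\Z n_i)\otimes\mu\ \xrightarrow{\ \Delta\ }\ (\wedge^2N\otimes\mu)_G$$
as follows. The map $\Phi$ sends $\zeta$ in position $(i,j,\sigma)$ to the element with $i$-th component $\sigma n_j\otimes\zeta$, with $j$-th component $\sigma^{-1}n_i\otimes\sigma^{-1}\zeta$, and with all other components zero. The map $\Delta$ sends $(\delta_i)$ to $\sum_in_i\wedge\delta_i$.

\begin{lem}\label{exact} The kernel of $\Delta$ is contained in the image of $\Phi$.
\end{lem}

\begin{proof} Let $A$ be the cokernel of $\Phi$, and let $\iota_i:N\otimes\mu\to A$ be the map given by the $i$-th summand. For $i\neq j$ we have
\begin{equation}\label{rel}\iota_i(n_i\otimes\zeta)=0,\qquad\iota_i(\sigma n_j\otimes\zeta)=-\iota_j(\sigma^{-1}n_i\otimes\sigma^{-1}\zeta).\end{equation}

Suppose that $\sum_{i\in J}a_in_i=0$, where $J$ contains no whole set $I_D$. By (\ref{rel}) with $\sigma=1$, the map $\sum_{i\in J}a_i\iota_i$ kills $n_j\otimes\zeta$ for all $j\notin J$, so it is zero. Since $r\geq3$, this shows first that $\iota_i$ is the same for all $i\in I_D$. It then shows that the $\iota_i$ satisfy every linear relation satisfied by the $n_i$. Hence there is a homomorphism
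$$\iota:N\otimes N\otimes\mu\to A\qquad\text{with}\qquad\iota(n_i\otimes\,\cdot\,)=\iota_i.$$

Any two of the $n_D$, equal or not, occur as $n_i,n_j$ with $i\neq j$. So (\ref{rel}) with $\sigma=1$ shows that $\iota$ factors through $\wedge^2N\otimes\mu$. For general $\sigma$, the relation (\ref{rel}) now reads
$$\iota(n_i\wedge\sigma n_j\otimes\zeta)=\iota(\sigma^{-1}n_i\wedge n_j\otimes\sigma^{-1}\zeta),$$
so $\iota$ is $G$-invariant. Thus $\iota\circ\Delta$ is defined, and it is the projection onto $A$.
\end{proof}

\section{Proof of main theorem}

We use the following theorem of Harari (Th\'eor\`eme 2.1.1 in \cite{Ha94}; see Theorem 13.4.1 in \cite{CTS}). If $\mathbf X$ is an integral model of $X$ and $b\in\Br(T)\setminus\Br(X)$, then for infinitely many $v$ the class $b$ takes a non-zero value on $\mathbf X(O_v)\cap T(k_v)$.

The construction of integral points is contained in the next proposition.

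\begin{prop}\label{key} Let $(T\hookrightarrow X)$ and $H$ be as in Theorem \ref{main} 1), let $Q=T/H$, and let $\mathbf X$ be an integral model of $X$. Let $x\in T(\A_k)$, and let $K$ be a standard open subgroup of $T(\A_k)$ such that every element of $\Btr$ is constant on every $x_vK_v$. Suppose that $x$ is orthogonal to $(\Btr+B_K)\cap\Br(X)$. Then for every sufficiently large finite set $\Sigma\supseteq S$ there is $t\in T(k)$ with
$$t\in x_vK_v\ \text{ for }v\in\Sigma\setminus S\qquad\text{and}\qquad t\in\mathbf X(O_v)\ \text{ for }v\notin\Sigma.$$
\end{prop}

\begin{proof} Let $\mathcal D$ be the set of boundary divisors, and put $B=\Btr+B_K$. For each $D$ fix $s$ and a point $d_D\in D^\circ(\bar k)$, and put $u_D=u(d_D)$. Choose $L$ as in Lemma \ref{field} such that $T$ splits over $L$ and all $D$, $s$, $d_D$ are defined over $L$. Since $\Br(\mathbb G_{m,\bar k})=0$, we may also assume that
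\begin{equation}\label{curve}\text{$\Btr$ pulls back to zero under each map }\ \mathbb G_{m,L}\to T_L,\ a\mapsto n_D(a)u_D.\end{equation}

The images of the $n_D$ generate $N=Q_*$, and we denote them by the same letters. We apply $[\ \cdot\ ]_{\mathfrak p}$ to a point of $T$ through its image in $Q$. Take $\Sigma$ so large that the following hold for $v\notin\Sigma$.

i) We have $v\nmid w$ and $x_v\in K_v=T(O_v)\subseteq\mathbf X(O_v)$, and $B$ vanishes on $T(O_v)$.

ii) The set $\mathbf X(O_v)$ is stable under $H(O_v)$, and (\ref{onto}) is surjective on $O_v$-points.

iii) For each prime $\mathfrak p\mid v$ of $L$, the points $d_D\in X(L)$ and $u_D\in T(L)$ are $\mathfrak p$-integral, and the formula of Lemma \ref{symbol} holds for all $b\in\Btr$.

\medskip
\emph{Step 1. The algebraic obstruction.} Consider the characters of $B$ which, for infinitely many $v$, are given by evaluation at a point of $\mathbf X(O_v)\cap T(k_v)$. By Harari's theorem, their common kernel lies in $B\cap\Br(X)$. So every character of the finite group $B/(B\cap\Br(X))$ is a sum of such characters. We can therefore choose a finite set $\Sigma_1$ disjoint from $\Sigma$, and replace $x_v$ for $v\in\Sigma_1$ by a point of $\mathbf X(O_v)\cap T(k_v)$, so that $x$ becomes orthogonal to $B$.

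By (\ref{dual}), $x\in t_0K$ for some $t_0\in T(k)$. Note that $t_0\in T(O_v)$ for $v\notin\Sigma\cup\Sigma_1$. By ii), after translating each $x_v$ with $v\in\Sigma_1$ by an element of $H(O_v)$, we have
$$x_v=t_0\prod_Df_D(y_{D,v}),\qquad y_{D,v}\in(O_L\otimes O_v)^\times.$$
These $x_v$ still lie in $\mathbf X(O_v)$, and $x$ is still orthogonal to $\Btr$, which comes from $Q$. Put $y_{D,v}=1$ at all other finite places.

For $v\in\Sigma$ put $\mathcal V_v=x_vK_v=t_0K_v$. For $v\in\Sigma_1$, let $\mathcal V_v$ be a compact open neighbourhood of $x_v$ in $\mathbf X(O_v)\cap T(k_v)$ on which $\Btr$ is constant. Choose a positive integer $M_0$, divisible by $w$ and by all finite places of $\Sigma\cup\Sigma_1$, such that
\begin{equation}\label{cong} t_0\prod_Df_D(a_D)\in\mathcal V_v\quad\text{for all }v\in\Sigma\cup\Sigma_1\text{ whenever }a_D\in O_L,\ a_D\equiv y_D\bmod M_0.\end{equation}
At the archimedean places this is automatic, because $L$ is totally imaginary. We also require that at the primes dividing $w$, the $w$-th Hilbert symbol of two units depends only on their classes modulo $M_0$. Put $M=M_0\cdot\#(O_L/M_0)^\times$.

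\medskip
\emph{Step 2. The transcendental obstruction.} Colour $\pi\in\Pi$ by its class modulo $M$ together with the elements
$$\eta_D(\pi)=\bigl[\,t_0\,u_D^{-1}\,f_D(\pi)\,n_D(\pi)^{-1}\bigr]_\pi\in N\otimes\mu\qquad(D\in\mathcal D).$$
Apply Proposition \ref{primes}, and let $(\pi_i)$ be a tuple attached to a family $\lambda$. For $i\in I_D$ we write $n_i,u_i,f_i,\eta_i$ for $n_D,u_D,f_D,\eta_D$, and we embed $L$ in $k_{v_i}$ by means of $\pi_i$. Put
$$\theta_j=f_j(\pi_j),\qquad t_1=t_0\prod_{j\in I}\theta_j\in T(k).$$
Then $t_1=n_i(\pi_i)\tau_i$ with $\tau_i\in T(O_{v_i})$, and
$$[\tau_i/u_i]_{\pi_i}=\eta_i(\pi_i)+\sum_{j\neq i}\sum_{\sigma\in G}\sigma n_j\otimes\leg{\sigma\pi_j}{\pi_i}.$$
Let $\delta_i$ be the class of this element in $(N/\Z n_i)\otimes\mu$, and put $\delta=(\delta_i)$. For $i<j$, the power reciprocity law shows that
$$\leg{\sigma^{-1}\pi_i}{\pi_j}=\sigma^{-1}\leg{\pi_i}{\sigma\pi_j}$$
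differs from $\sigma^{-1}\lambda_{ij}(\sigma)$ by Hilbert symbols at the primes dividing $w$. These depend only on the colours. Therefore
$$\delta=\delta^0+\Phi(\lambda),$$
where $\delta^0$ depends only on the assigned colours.

Let $b\in\Btr$. By (\ref{cong}) and i), we have $\inv_vb(t_1)=\inv_vb(x_v)$ for all $v$ other than the $v_i$. At $v_i$ we have $\inv_{v_i}b(x_{v_i})=0$, while $\inv_{v_i}b(t_1)=\beta_b(n_i\wedge\delta_i)$ by Lemma \ref{symbol} and (\ref{curve}). Both $t_1$ and $x$ are orthogonal to $b$, so $\beta_b(\Delta(\delta))=0$. Every character of $(\wedge^2N\otimes\mu)_G$ is some $\beta_b$, and hence $\Delta(\delta)=0$.

Applied to the trivial family $\lambda$, this gives $\Delta(\delta^0)=0$. By Lemma \ref{exact}, there is a family $\lambda$ with $\Phi(\lambda)=-\delta^0$. We now fix a tuple $(\pi_i)$ attached to this family, so that $\delta=0$.

\medskip
\emph{Step 3. Approaching the boundary.} Let $\Gamma\subseteq T(O_{k,S})$ be a subgroup of finite index which stabilizes $\mathcal V_v$ for all $v\in(\Sigma\cup\Sigma_1)\setminus S$. For $\gamma\in\Gamma$ and positive integers $e_j\equiv1\bmod M$, put
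$$t(e,\gamma)=\gamma\,t_0\prod_{j\in I}\theta_j^{e_j}=n_i(\pi_i^{e_i})\,\tau_i(e,\gamma),\qquad\tau_i(e,\gamma)\in T(O_{v_i}).$$
By (\ref{cong}) and i), the point $t(e,\gamma)$ has the required properties at all places except possibly the $v_i$.

The level of $i\in I_D$ means the level of $D$. Let $\mathcal G_i\subseteq T(O_{v_i})$ be the closed subgroup generated by the $(p_i-1)$-th powers of the elements of $\Gamma$ and of those $\theta_j$ whose level is less than the level $l$ of $i$. It is a pro-$p_i$ group. Its Lie algebra contains $\log T(O_{k,S})$. By Proposition \ref{primes} 3), it also contains $n_{D'}$ for every $D'$ of level less than $l$. By Lemma \ref{units} and (\ref{W}),
$$\Lie(\mathcal G_i)+W_{d_D}\supseteq\Lie(R_{l-1})+W_{d_D}=\Lie(T).$$

Apply Lemma \ref{near} with $\mathcal U=\mathbf X(O_{v_i})$. This set is stable under $H(O_{v_i})$, which is the kernel of the open map $T(O_{v_i})\to Q(O_{v_i})$. We obtain an open neighbourhood $\mathcal N_i$ of the image of $u_i$ in $Q(O_{v_i})$ and an integer $e_0$ such that the condition
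\begin{equation}\label{ready} e_i\geq e_0\quad\text{and}\quad\tau_i(e,\gamma)\ \text{maps into}\ n_i(O_{v_i}^\times)\,\mathcal N_i\end{equation}
implies
\begin{equation}\label{almost} t(e,\gamma)\in\mathcal G_i\cdot\bigl(\mathbf X(O_{v_i})\cap T(k_{v_i})\bigr).\end{equation}

We claim that (\ref{ready}) can be achieved for all $i$ at once, with $\gamma=1$. Let $P_i$ be the group of $w$-th powers in $Q(O_{v_i})$. It is a product of pro-$\ell$ groups for primes $\ell\mid q_i$. Since $\delta_i=0$, the image of $\tau_i$ lies in $n_i(O_{v_i}^\times)u_iP_i$. Writing $e_j=1+Ma_j$, we have
$$\tau_i(e,1)=\tau_i\cdot\bigl(\theta_i/n_i(\pi_i)\bigr)^{Ma_i}\prod_{j\neq i}\theta_j^{Ma_j}.$$
The images of the $\theta_j^M$ with $j\neq i$ topologically generate $P_i$, by Proposition \ref{primes} 3) and because the $n_D$ generate $N$. So the second half of (\ref{ready}) holds for all $(a_j)$ in some residue class modulo a power of $q_i$. The $q_i$ are pairwise coprime. The claim follows from the Chinese remainder theorem, on taking all $a_j$ large.

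\medskip
\emph{Step 4. Integrality at the $v_i$.} We treat the indices one at a time, in order of non-increasing level. Suppose that $t(e,\gamma)\in\mathbf X(O_{v_j})$ for the indices $j$ already treated, that (\ref{ready}) holds for the remaining ones, and that $i$ is the next index.

Let $M'$ be a positive multiple of $M\prod_j(p_j-1)$ which is prime to $p_i$ and divisible by a high power of every $p_j$ with $j\neq i$. It exists by Proposition \ref{primes} 2). We allow ourselves to multiply $\gamma$ by an $M'$-th power in $\Gamma$, and to add non-negative multiples of $M'$ to those $e_j$ whose level is less than that of $i$.

Such a change multiplies each $\tau_j(e,\gamma)$ with $j\neq i$ by an element as close to $1$ as we wish, and it does not alter $e_j$ for the indices already treated. So it preserves our assumptions at all $j\neq i$. On the other hand, the factors by which it can multiply $t(e,\gamma)$ are dense in $\mathcal G_i$. By (\ref{almost}) and the openness of $\mathbf X(O_{v_i})\cap T(k_{v_i})$, one of these changes moves $t(e,\gamma)$ into $\mathbf X(O_{v_i})$.

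When all indices have been treated, $t=t(e,\gamma)$ is the required point.
\end{proof}

\begin{prop}\label{prodtype} If $X$ is of product type, then $X$ satisfies strong approximation with Brauer--Manin obstruction off $S$.
\end{prop}

\begin{proof} Let $x\in X(\A_k)^{\Br(X)}$. For $v\notin S$, let $\mathcal U_v$ be a compact open neighbourhood of $x_v$, equal to $\mathbf X(O_v)$ for almost all $v$. We must find a rational point lying in all the $\mathcal U_v$.

Put $\mathcal B=(\Btr+\Br_e(T_1))\cap\Br(X)$. Since $\Btr$ comes from $T_1/H$, every $b\in\mathcal B$ satisfies
$$b(ht)=b(t)+b(h)-b(1)\qquad\text{for }h\in H(k_v),\ t\in T_1(k_v).$$
Choose a standard open subgroup $K^H\subseteq H(\A_k)$ such that $K_v^H$ stabilizes $\mathcal U_v$ for all $v\notin S$. Let $\mathcal B_0$ be the group of $b\in\mathcal B$ which are constant on every $K_v^H$. It is finite, by Lemma \ref{finite} and the finiteness of $\Btr$. For every $v$, choose an open neighbourhood $\mathcal U_v'$ of $x_v$ on which $\mathcal B_0$ is constant, with $\mathcal U_v'\subseteq\mathcal U_v$ for $v\notin S$ and $\mathcal U_v'=\mathcal U_v$ for almost all $v$.

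Since $\phi_2$ is smooth, each $\phi_2(\mathcal U_v')$ is open, and it contains $T_2(O_v)$ for almost all $v$. The point $\phi_2(x)$ is orthogonal to $\Br(T_2)$. By (\ref{dual}), there is $z_0\in T_2(k)$ which lies in $\phi_2(\mathcal U_v')$ for all $v\notin S$. Subgroups of finite index in $T_2(O_{k,S})$ are Zariski dense, so we may assume that $z_0\in T_2^\circ(k)$.

Then $T_1(k_v)$ is dense in $X_{z_0}(k_v)$. For $v\notin S$, choose $x_v'\in T_1(k_v)$ with $(x_v',z_0)\in\mathcal U_v'$, taking $x_v'=1$ for almost all $v$. For $v\in S$, let $x_v'$ be the first coordinate of any point of $\mathcal U_v'\cap T(k_v)$. The point $x'\in T_1(\A_k)$ is orthogonal to $\mathcal B_0$.

The homomorphism
$$K^H\to\Hom(\mathcal B/\mathcal B_0,\Q/\Z),\qquad h\mapsto\Bigl(b\mapsto\sum_v\inv_vb(h_v)\Bigr)$$
has dense image by the definition of $\mathcal B_0$. The image is compact, because the archimedean factors are connected and map to zero. So this homomorphism is surjective. After multiplying $x'$ by an element of $K^H$, we may therefore assume that $x'$ is orthogonal to all of $\mathcal B$, and that $(x_v',z_0)\in\mathcal U_v$ for $v\notin S$.

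Choose a standard open subgroup $K\subseteq T_1(\A_k)$ and a subgroup $\Gamma_2\subseteq T_2(O_{k,S})$ of finite index such that $\Btr$ is constant on every $x_v'K_v$ and
$$x_v'K_v\times z_0\Gamma_2\subseteq\mathcal U_v\qquad\text{for all }v\notin S.$$
By Proposition \ref{fibre}, there is $z\in z_0\Gamma_2\cap T_2^\circ(k)$ with $(\Btr+B_K)\cap\Br(X_z)\subseteq\mathcal B$. Apply Proposition \ref{key} to $X_z$, $x'$ and $K$, with $\Sigma$ so large that the $O_v$-points of the model of $X_z$ lie in $\mathcal U_v$ for $v\notin\Sigma$. We obtain $t\in T_1(k)$ with $(t,z)\in\mathcal U_v$ for all $v\notin S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Part 1) is the case $T_2=1$ of Proposition \ref{prodtype}. For 2), take the torsor $Y\to X$ of Proposition \ref{cover}. A point of $X(\A_k)^{\text{\rm\'et},\Br}$ lifts to $Y^\alpha(\A_k)^{\Br(Y^\alpha)}$ for some $\alpha$, and this twist is of product type. By Proposition \ref{prodtype}, the lift can be approximated off $S$ by rational points of $Y^\alpha$. Their images in $X$ approximate the given point.
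\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}] Let $R$ be a $k$-simple subtorus of $T$. If $R=\Gm$, then $R(O_{k,S})$ has rank $\#S-1>0$. Otherwise $R$ is anisotropic and splits at $c$ places of $S$, so the rank is at least $c\dim R$. In both cases (\ref{rank}) holds. Hence $R_0=T_0$, and $T_X(O_{k,S})$ is Zariski dense.

The geometric fibres of $\phi$ are irreducible of dimension $\dim T_0$, and they meet $T$. A boundary divisor not dominating $T_X$ would contain a whole fibre, for dimension reasons, which is impossible. So all boundary divisors are $S$-accessible, and Theorem \ref{main} 2) applies with $H=1$.
\end{proof}

\section{Three examples}

The first example shows that the condition $\#S\geq2$ in Corollary \ref{cor} is sharp. Log K3 surfaces whose integral points are not Zariski dense were found by Harpaz \cite{Hz}.

\begin{exa}\label{nounits} Let $X\subset\mathbb A^4$ be the surface $x^2x'=y-1$, $y^2y'=x-1$. It satisfies strong approximation with \'etale Brauer--Manin obstruction off $\infty_k$ if and only if $k$ is neither $\Q$ nor imaginary quadratic.
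\end{exa}

\begin{proof} The surface is smooth and contains the torus $xy\neq0$. Its two boundary divisors have cocharacters $(1,0)$ and $(0,1)$. So $T_X=1$, and Corollary \ref{cor} applies if $\#\infty_k\geq2$.

Suppose that $\#\infty_k=1$. Since the $n_D$ generate $T_*$, the surface $X_{\bar k}$ is simply connected, and the two obstruction sets coincide. By Lemma \ref{finite} with $H=1$, the group $\Br(X)/\Br(k)$ is finite. So $X(\A_k)^{\Br(X)}$ is an open neighbourhood of the point $x=y=1$, $x'=y'=0$. Strong approximation with this obstruction would thus make the $O_k$-points Zariski dense. But an $O_k$-point with $x'y'\neq0$ satisfies $|x|^2\leq|y|+1$ and $|y|^2\leq|x|+1$, so that $|x|,|y|<2$.
\end{proof}

In contrast with toric varieties, the Brauer group alone does not suffice.

\begin{exa}\label{etale} Let $k=\Q$ and $S=\{\infty,17\}$. Let $X$ be the complement of the point $z=z'=0$ in the surface $xx'=z+1$, $zz'=(x-1)^4$. Then $X$ satisfies strong approximation off $S$ with \'etale Brauer--Manin obstruction, but not with Brauer--Manin obstruction.
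\end{exa}

\begin{proof} The surface $X$ is smooth and contains the torus $xz\neq0$. The divisors $x=0$ and $z=0$ have cocharacters $(1,0)$ and $(0,4)$. So $T_X=1$, and Corollary \ref{cor} applies.

Modulo constants, every element of $\Br(T)$ has the form $(x,\alpha)+(z,\alpha')+e\,(x,z)_2$, with $\alpha,\alpha'\in H^1(\Q,\Q/\Z)$ and $e\in\{0,1\}$. On the divisor $x=0$ we have $z=-1$. If the class is unramified there, then $(x,\alpha)=e\,(x,-1)_2$. So on the curve $z=1$, every element of $\Br(X)$ restricts to a constant plus a multiple of $(x,-1)_2$. Take the adelic point of this curve with $x=5$ at the prime $2$ and $x=1$ elsewhere. It is orthogonal to $\Br(X)$, because $5$ is a sum of two squares.

Suppose that a rational point is close to it off $S$. Its coordinates lie in $\Z[1/17]$, with $z$ and $z'$ coprime, $x\equiv5\bmod8$ and $z\equiv1\bmod80$. The second equation gives $z=\pm17^am^4$ with $m\in\Z$. Reduction modulo $16$ shows that the sign is $+$, and reduction modulo $5$ shows that $4\mid a$. So $z$ is a fourth power. Every prime $p\neq17$ dividing $x$ is odd and divides $z+1$, and hence $p\equiv1\bmod8$. This gives $x\equiv\pm1\bmod8$, a contradiction.
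\end{proof}

The last example shows that the smoothness of $\phi$ cannot be dropped from Theorem \ref{main} 2), however large the unit group of $k$ is. As in Example 5.2 of \cite{CX}, the rational points are trapped in a bad fibre. There the trap is the finiteness of $O_k^\times$; here it is the fact that units have norm $\pm1$.

\begin{exa}\label{nonsmooth} Let $k$ be any number field and $n=[k:\Q]$. Put $z=1+y_1x_1^{2n}+y_2x_2^{2n}$ and
$$X'=\{z\neq0\}\subset\mathbb A^4,\qquad X=X'\setminus\{x_1=x_2=y_1=0\}.$$
Then $X$ is a partial compactification of $\Gm^4$ whose boundary divisors dominate $T_X$. It does not satisfy strong approximation with \'etale Brauer--Manin obstruction off $\infty_k$.
\end{exa}

\begin{proof} The open set $x_1x_2y_1\neq0$ is a split torus with coordinates $x_1,x_2,y_1,z$. We have $\phi=z$, which is non-constant on each of the three boundary divisors.

Let $p$ be an odd prime which splits completely in $k$, into $v_1,\dots,v_n$. Let $\ell\geq5$ be another prime, unramified in $k$. Choose ideles $a_1,a_2$ which are units at the finite places not above $p$, with $\ord_{v_i}a_1=2i-1$ and $\ord_{v_i}a_2=2i$. We can arrange that the norm of the $\ell$-component of $a_1$ is not congruent to $\pm p^{n^2}$ modulo $\ell$.

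The adelic point $(x_1,x_2,y_1,y_2)=(0,0,a_1,a_2)$ of $X$ lies on the plane $\mathbb A^2\subset X'$ given by $x_1=x_2=0$. By purity, a torsor over $X$ under a finite group extends to $X'$, and the extension does not change the Brauer group of any twist. Some twist has a section over $\mathbb A^2$, and $\Br(\mathbb A^2)=\Br(k)$. So our point lies in $X(\A_k)^{\text{\rm\'et},\Br}$.

Suppose that a rational point of $X$ is close to it off $\infty_k$. Then $z\in O_k^\times$. If $(x_1,x_2)\neq(0,0)$, then $\ord_{v_i}(z-1)$ is finite, positive and congruent to $2i-1$ or $2i$ modulo $2n$. These $n$ valuations are distinct, so $N_{k/\Q}(z)-1$ has finite positive valuation at $p$. This is impossible since $N_{k/\Q}(z)=\pm1$.

Hence $x_1=x_2=0$. Integrality on $X$ now forces $y_1$ to be a unit away from $p$, so that $N_{k/\Q}(y_1)=\pm p^{n^2}$. This contradicts the choice of $a_1$ at $\ell$.
\end{proof}

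\end{document}
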